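\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\Dir}{^{\mathrm{Dir}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{A short derivation of Griffith functionals from finite-difference models}
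\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Crismale, Scilla and Solombrino: finite-difference Ambrosio--Tortorelli energies $\Gamma$-converge to the Griffith functional, with Dirichlet conditions and no fidelity term, when the mesh size $\delta$ is negligible with respect to the phase-field length $\e$. The proof is built on one averaging operator, which both interpolates lattice functions and discretizes continuum ones. It needs neither blow-up nor a splitting into sublattices, and it works in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the approximation by lattice energies of the Griffith functional
\begin{equation}\label{Griff}
\lambda\int_\Omega|\E u|^2\dx+\Big(\frac\lambda2+\theta\Big)\int_\Omega|{\rm div}\,u|^2\dx+\hd(J_u)\,.
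\end{equation}
Here $u$ is the displacement of a brittle elastic body $\Omega\subset\R^d$, $\E u$ is its symmetrized gradient, and the jump set $J_u$ is the crack. The energy space is Dal Maso's $GSBD^2(\Omega)$ \cite{DM}. Since \eqref{Griff} does not control $u$ itself, sequences with bounded energy may diverge on part of the body \cite{CCcomp}.

In computations the crack is usually replaced by a phase field $v$ varying on a length $\e$, following Ambrosio and Tortorelli \cite{AT}, and the resulting energy is discretized with a mesh size $\delta$. For scalar $u$, convergence in the regime $\delta/\e\to0$ was proved by Bellettini and Coscia \cite{BC} for finite elements, and by Bach, Braides and Zeppieri \cite{BBZ} for finite differences. In linear elasticity, finite-difference models without phase field go back to Alicandro, Focardi and Gelli \cite{AFG}.

Crismale, Scilla and Solombrino \cite[Theorem~3.1]{CSS} proved compactness and $\Gamma$-convergence to \eqref{Griff} for a finite-difference phase-field model with $d=2,3$. Their lower bound has three parts. Each lattice direction is treated by slicing on suitable sublattices, the divergence term by further interpolants, and the surface term by a blow-up at the jump points. Their upper bound uses polyhedral cracks and a selection among translated lattices.

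\medskip
\noindent\emph{Our results:} We reprove this theorem (Theorem~\ref{thm:main}) using the average
\[
\hat f(x):=\int_{[0,1]^d}f(x+\delta y)\dd y\,,
\]
which for a lattice function is its multilinear interpolation. There are three observations.

First, the coarea formula provides a single set $V_\e$, of vanishing volume, outside which $\E\hat u_\e$ is bounded in $L^2$, and whose perimeter is essentially at most \emph{twice} the phase-field energy. This set gives compactness. It also gives the sharp surface bound, because a line through the crack has to enter and leave $V_\e$.

Second, averaging commutes with finite differences. This identifies the weak limits of all the discrete strains at once. The whole elastic energy, divergence term included, is a convex function of these strains.

Third, sampling averages at the nodes gives a recovery sequence, by Jensen's inequality.

One further point needs an argument. Large infinitesimal rotations cost no energy, so $u_\e-\hat u_\e$ need not tend to zero in measure. The two sequences nevertheless have the same limit in $\R^d\cup\{\infty\}$, because stereographic projection maps lines to curves of length at most $2\pi$ (Lemma~\ref{le:block}).

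Apart from standard geometric measure theory and the basic properties of $GSBD$, we use only the general compactness and density theorems of Chambolle and Crismale \cite{CCcomp,CCdens}, on which \cite{CSS} relies as well. No lemma of \cite{CSS} and no $\Gamma$-convergence theorem for phase-field energies is used. The argument holds for every $d\ge2$, and shows that the interactions along space diagonals used in \cite{CSS} can be omitted. The discrete boundary condition printed in \cite{CSS} needs a small correction, explained in Remark~\ref{rem:bc}. We do not discuss the separate result of \cite{CSS} on non-interpenetration.

Several ingredients are borrowed. Removing a sublevel set of the phase field together with the cells where it oscillates is the idea of the compactness proof in \cite[Section~4]{CSS}; we keep track of the constant. Multilinear interpolation outside bad cubes was used in \cite{Cha}, and the one-cell estimate \eqref{korn} is essentially in \cite[Appendix~A]{CCchar}. That collapsing voids count twice is known from \cite{BCS,CF}, and our proof of it follows the slicing scheme of \cite{CCcomp}. Averages replace slicing for the bulk term of a nonlocal model in \cite{SS}. The use of the Minkowski content in the upper bound is classical \cite{AT}.

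\medskip
\noindent\emph{Outline of the paper:} Section~\ref{sec:prelim} contains the quoted results and two lemmas. The model and the theorem are in Section~\ref{sec:model}. Compactness, the lower bound and the upper bound are proved in Sections~\ref{sec:comp}, \ref{sec:lower} and~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $d\ge2$. We write $|V|$ for Lebesgue measure, $\partial^*V$ for the essential boundary and $\Per(V;U)$ for the perimeter of $V$ in $U$. Constants $C$ never depend on $\e$ or $\delta$.

The points of $\delta\Z^d$ are \emph{nodes}. An \emph{$L$-block} is a closed cube $\alpha+[0,L\delta]^d$ with $\alpha$ a node and $L\in\mathbb N$, and a \emph{cell} is a $1$-block. A \emph{lattice function} is a function on the nodes, extended as a constant to each $Q_\alpha:=\alpha+[0,\delta)^d$. We fix a set of directions $S$ with
\[
\{\xi\in\Z^d\colon|\xi|^2\in\{1,2\}\}\subset S=-S\subset\{-1,0,1\}^d\sm\{0\}\,,
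\]
and call \emph{bonds} the segments $[\alpha,\alpha+\delta\xi]$ with $\alpha$ a node and $\xi\in S$. For a vector field $u$ and a matrix $M$ set
\[
\E^\xi_\delta u(x):=\frac{\langle u(x+\delta\xi)-u(x),\xi\rangle}{\delta|\xi|^2}\,,\qquad M^\xi:=\frac{\langle M\xi,\xi\rangle}{|\xi|^2}\,.
\]
The strain of a bond does not depend on its orientation: $\E^\xi_\delta u(\alpha)=\E^{-\xi}_\delta u(\alpha+\delta\xi)$.

Let $\hat f$ be as in the Introduction, let $\pi_\delta f$ be the lattice function with nodal values $\hat f(\alpha)$, and let $T^\xi_\delta f(x):=\int_0^1f(x+s\delta\xi)\dd s$. These three operators commute with lattice translations and are contractions of $L^2(\R^d)$. As $\delta\to0$, they and their adjoints converge strongly to the identity, so \emph{they preserve strong and weak limits in $L^2$}. Finally,
\begin{equation}\label{ftc}
\E^\xi_\delta u(x)=T^\xi_\delta\big[(\E u)^\xi\big](x)
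\end{equation}
for a.e.\ $x$ such that $[x,x+\delta\xi]$ lies in a given open set where $u$ is of class $H^1$.

\subsection{$GSBD^2$ and $GSBD^2_\infty$ functions}
Let $U$ be bounded and open. The space $GSBD^2(U)$ consists of the functions $u\in GSBD(U)$ with $\E u\in L^2$ and $\hd(J_u)<\infty$; see \cite{DM}. For $\xi\in\Sd$ and $y\in\Pi^\xi:=\xi^\perp$, put $V_{\xi,y}:=\{s\colon y+s\xi\in V\}$ and $u^{\xi,y}(s):=\langle u(y+s\xi),\xi\rangle$. If $u\in GSBD^2(U)$ and $V$ has finite perimeter in $U$, then for $\hd$-a.e.\ $\xi\in\Sd$
\begin{equation}\label{slicing}
\begin{aligned}
\int_{\Pi^\xi}\#J_{u^{\xi,y}}\dd\hd(y)&=\int_{J_u}|\langle\nu_u,\xi\rangle|\dd\hd\,,\\
\int_{\Pi^\xi}\Per(V_{\xi,y};U_{\xi,y})\dd\hd(y)&=\int_{U\cap\partial^*V}|\langle\nu_V,\xi\rangle|\dd\hd\,,
\end{aligned}
\end{equation}
by \cite[Theorem~8.1]{DM}, the area formula and \cite[Theorem~3.103]{AFP}.

Let $\psi(x):=(2x,|x|^2-1)/(1+|x|^2)$ be the inverse stereographic projection, with $\psi(\infty):=e_{d+1}$. For maps with values in $\R^d\cup\{\infty\}$ we use the distance
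\[
\mathsf d_U(u,u'):=\int_U|\psi(u)-\psi(u')|\dx\,.
\]
On finite-valued maps it induces convergence in measure. As in \cite{CF}, $u\in GSBD^2_\infty(U)$ means that $A^\infty_u:=\{u=\infty\}$ has finite perimeter and that
\[
\wt u_t:=u\chi_{U\sm A^\infty_u}+t\chi_{A^\infty_u}\in GSBD^2(U)\quad\text{for all }t\in\R^d\,.
\]
One sets $\E u:=\E\wt u_0$ and $J_u:=J_{\wt u_0}\cup(U\cap\partial^*A^\infty_u)$. If $U$ is Lipschitz, the trace $\tr u$ is $\infty$ where $\chi_{A^\infty_u}$ has trace $1$, and $\tr\wt u_0$ elsewhere.

\begin{thm}[{\cite[Theorem~1.1]{CCcomp}}]\label{thm:comp}
Let $B$ be a ball and let $z_n\in GSBD^2(B)$ satisfy $\sup_n(\|\E z_n\|_{L^2}+\hd(J_{z_n}))<\infty$. Then there is $u\in GSBD^2_\infty(B)$ such that, along a subsequence, $\mathsf d_B(z_n,u)\to0$ and $\E z_n\rightharpoonup\E u$ in $L^2(B\sm A^\infty_u)$.
\end{thm}

From now on $u_0\in H^1(\R^d;\R^d)$, and $\Omega$ is a bounded open Lipschitz set satisfying the hypotheses of \cite{CCdens,CSS}. That is, $\partial\Omega=\dod\cup\partial_N\Omega\cup N$, where $\dod\ne\emptyset$ and $\partial_N\Omega$ are disjoint, relatively open, and have the same relative boundary, and $\hd(N)=0$. Moreover, for some $x_0$ and all small $s>0$, the map $x\mapsto x_0+(1-s)(x-x_0)$ sends $\dod$ into $\Omega$. For $u\in GSBD^2_\infty(\Omega)$ put
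\[
J\Dir_u:=J_u\cup\big(\dod\cap\{\tr u\ne\tr u_0\}\big)\,.
\]
A trace can equal $t$ on a set of positive $\hd$-measure for only countably many $t$. Hence
\begin{equation}\label{generic}
\hd(J\Dir_u)=\hd(J\Dir_{\wt u_t})\quad\text{for a.e.\ }t\in\R^d\,.
\end{equation}

\begin{thm}[{\cite[Theorem~1.1 and Section~5]{CCdens}}]\label{thm:dens}
For every $u\in GSBD^2(\Omega)$ there are sets $J_n$, closed in $\Omega$ and contained in finitely many closed pieces of $C^1$ hypersurfaces, and functions $u_n\in H^1(\Omega\sm J_n;\R^d)$, equal to $u_0$ in a neighbourhood of $\dod$, such that
\[
u_n\to u\text{ in measure},\qquad\E u_n\to\E u\text{ in }L^2(\Omega)\,,\qquad\limsup_n\hd(J_n)\le\hd(J\Dir_u)\,.
\]
\end{thm}

\subsection{Some lemmas}
For a lattice function $u$ and a block $P$, let $m_P(u)$ be the maximum of $|\E^\xi_\delta u(\alpha)|$ over the bonds $[\alpha,\alpha+\delta\xi]\subset P$.

\begin{lem}\label{le:block}
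There is $C_L$, depending only on $L$ and $d$, such that for every $L$-block $P$ and every $\R^d$-valued lattice function $u$
\begin{gather}
|\E\hat u|\le C_L\,m_P(u)\quad\text{a.e.\ in }P\,,\label{korn}\\
\int_P|\psi(u)-\psi(\hat u)|\dx\le|P|\Big(\frac{2\pi d}{L}+C_L\,\delta\,m_P(u)\Big)\,.\label{compare}
\end{gather}
\end{lem}

\begin{proof}
Suppose first that $m_P(u)=0$, and write $\Delta_jf:=f(\cdot+\delta e_j)-f$. The bonds in direction $e_i$ show that the component $u_i$ is independent of $\alpha_i$ in $P$. Those in direction $e_i+e_j$ then give $\Delta_ju_i=-\Delta_iu_j$ on each square of the lattice in $P$. So $\Delta_ju_i$ is independent of $\alpha_i$ and $\alpha_j$. For distinct $i,j,k$, the quantity $\Delta_k\Delta_ju_i$ is symmetric in $j,k$ and antisymmetric in $i,j$, hence zero. Thus $(\Delta_ju_i)_{ij}$ is a constant skew-symmetric matrix.

The kernel of the seminorm $m_P$ therefore consists of infinitesimal rigid motions. By equivalence of norms in finite dimension and scaling, for any $u$ there is an affine map $a$ with $\E a=0$ and $|u-a|\le C_L\delta m_P(u)$ at the nodes of $P$. Multilinear interpolation reproduces affine maps, so in $P$
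\[
|\hat u-a|+\delta|\nabla(\hat u-a)|\le C_L\delta m_P(u)\,,
\]
which gives \eqref{korn}.

The differential of $\psi$ at $x$ has operator norm $2/(1+|x|^2)$. Hence $\psi$ is $2$-Lipschitz, and the variation of $\psi\circ a$ along any line is at most $\int_\R2(1+s^2)^{-1}\dd s=2\pi$. Pass from $x\in P$ to the node $\alpha(x)$ with $x\in Q_{\alpha(x)}$ by rounding down one coordinate at a time. In each of the $d$ steps, the increment of $\psi\circ a$ has integral at most $2\pi\delta$ with respect to the coordinate being rounded. Therefore
\[
\int_P|\psi(a(x))-\psi(a(\alpha(x)))|\dx\le d\cdot2\pi\delta\,(L\delta)^{d-1}=\frac{2\pi d}{L}|P|\,.
\]
Since $\hat u(x)$ and $u(x)$ are within $C_L\delta m_P(u)$ of $a(x)$ and $a(\alpha(x))$ respectively, \eqref{compare} follows.
\end{proof}

\begin{lem}\label{le:twice}
Let $U$ be bounded and open, $u\in GSBD^2_\infty(U)$, $z_n\colon U\to\R^d$ Lipschitz, and $V_n\subset U$ of finite perimeter in $U$. Assume that
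\[
\mathsf d_U(z_n,u)\to0\,,\qquad|V_n|\to0\,,\qquad\sup_n\int_{U\sm V_n}|\E z_n|^2\dx<\infty\,.
\]
Then $2\hd(J_{\wt u_t})\le\liminf_n\Per(V_n;U)$ for every $t\in\R^d$.
\end{lem}

\begin{proof}
Let $A:=A^\infty_u$. Passing to a subsequence, we assume that the liminf is a limit and that $z_n\to u$ and $\chi_{V_n}\to0$ a.e. By dominated convergence, $(1+|\langle z_n(x),\xi\rangle|)^{-1}\to0$ in $L^1(A\times\Sd)$, so we may assume that this holds a.e.\ too. Thus, for a.e.\ $\xi$ and a.e.\ $y\in\Pi^\xi$, the slices $f_n:=z_n^{\xi,y}$, $f:=\wt u_t^{\,\xi,y}$ and $Y_n:=(V_n)_{\xi,y}$ satisfy
\begin{equation}\label{line}
f_n\to f\text{ a.e.\ outside }A_{\xi,y}\,,\qquad|f_n|\to\infty\text{ a.e.\ in }A_{\xi,y}\,,\qquad|Y_n|\to0\,.
\end{equation}
We claim that on such a line, for every $\eta>0$,
\begin{equation}\label{1D}
2\,\#J_f\le\liminf_n\Big(\Per(Y_n;U_{\xi,y})+\eta\int_{U_{\xi,y}\sm Y_n}|f_n'|^2\dd s\Big)\,.
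\end{equation}
Assume that the liminf is finite, and take a subsequence attaining it. Let $I\subset\subset I'\subset U_{\xi,y}$ be open intervals with $I\cap J_f\neq\emptyset$. Suppose that $|Y_n\cap I|=0$ for infinitely many $n$. The corresponding $f_n$ are then uniformly H\"older continuous in $I$. By \eqref{line}, either $A_{\xi,y}$ has full measure in $I$ and $f$ is constant there, or it has measure zero in $I$ and $f$ is H\"older continuous there. Both cases contradict $I\cap J_f\ne\emptyset$.

Hence $|Y_n\cap I|>0$ for large $n$. Since $|Y_n|\to0$, the set $Y_n$ fills neither component of $I'\sm I$, so $\Per(Y_n;I')\ge2$. Choosing disjoint intervals $I'$ around any finite set of jump points proves \eqref{1D}.

Now integrate \eqref{1D} in $y$, use Fatou's lemma, \eqref{slicing} and $f_n'=\langle\E z_n\,\xi,\xi\rangle$, and let $\eta\to0$. For a.e.\ $\xi$ we get
\[
2\int_{J_{\wt u_t}}|\langle\nu_{\wt u_t},\xi\rangle|\dd\hd\le\liminf_n\int_{U\cap\partial^*V_n}|\langle\nu_{V_n},\xi\rangle|\dd\hd\,.
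\]
Integrating over $\xi\in\Sd$ and using Fatou's lemma again concludes the proof, because $\int_{\Sd}|\langle\nu,\xi\rangle|\dd\hd(\xi)$ is the same for all unit vectors $\nu$.
\end{proof}

\section{The discrete model and the approximation result}\label{sec:model}

Fix $\lambda,\theta>0$ and weights $\sigma_{|\xi|}>0$, $\xi\in S$, and let $\delta=\delta(\e)$. Set $\Omega_\delta:=\Omega\cap\delta\Z^d$,
\[
R^\xi_\delta:=\{\alpha\in\delta\Z^d\colon[\alpha-\delta\xi,\alpha+\delta\xi]\subset\Omega\}\,,\qquad R^{\rm div}_\delta:=\bigcap_{i=1}^dR^{e_i}_\delta\,.
\]
For lattice functions $u$ and $v$, with values in $\R^d$ and $\R$, let $E_\e:=\lambda F_\e+\theta F^{\rm div}_\e+G_\e$, where
\begin{align*}
F_\e(u,v)&:=\frac12\sum_{\xi\in S}\sigma_{|\xi|}\sum_{\alpha\in R^\xi_\delta}\delta^dv(\alpha)^2|\E^\xi_\delta u(\alpha)|^2\,,\\
F^{\rm div}_\e(u,v)&:=\frac1{2^d}\sum_{k\in\{\pm1\}^d}\sum_{\alpha\in R^{\rm div}_\delta}\delta^dv(\alpha)^2\Big|\sum_{i=1}^d\E^{k_ie_i}_\delta u(\alpha)\Big|^2\,,\\
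G_\e(v)&:=\frac12\sum_{\alpha\in\Omega_\delta}\delta^d\bigg(\frac{(v(\alpha)-1)^2}{\e}+\e\sum_{i\colon\alpha+\delta e_i\in\Omega}\Big|\frac{v(\alpha+\delta e_i)-v(\alpha)}{\delta}\Big|^2\bigg)\,.
\end{align*}
For $d=2,3$ and $S=\{-1,0,1\}^d\sm\{0\}$ these are the energies of \cite{CSS}. A node with $\alpha+[-\delta,\delta]^d\subset\Omega$ contributes $\delta^dv(\alpha)^2q((\E^\xi_\delta u(\alpha))_\xi)$ to $\lambda F_\e+\theta F^{\rm div}_\e$, where $q$ is the positive definite quadratic form
\[
q(g):=\frac\lambda2\sum_{\xi\in S}\sigma_{|\xi|}|g^\xi|^2+\frac\theta{2^d}\sum_{k\in\{\pm1\}^d}\Big|\sum_{i=1}^dg^{k_ie_i}\Big|^2\,,\qquad g\in\R^S\,.
\]
Any other node of $\Omega_\delta$ contributes at most this amount. The limit energy is
\[
\mathcal G\Dir(u):=\int_\Omega W(\E u)\dx+\hd(J\Dir_u)\,,\qquad W(M):=q\big((M^\xi)_\xi\big)\,,
\]
for $u\in GSBD^2_\infty(\Omega)$.

For $d=2,3$ and $M$ symmetric, expanding the squares gives
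\[
\frac12\sum_{\xi\in S}\sigma_{|\xi|}|M^\xi|^2=\Big(\sigma_1+\frac{d-2}2\sigma_{\sqrt2}\Big)\sum_iM_{ii}^2+\Big(\sigma_{\sqrt2}+\frac89\sigma_{\sqrt3}\Big)\Big(\sum_{i\ne j}M_{ij}^2+\frac12(\Tr M)^2\Big)\,.
\]
Here $S$ contains all the space diagonals or none, and $\sigma_{\sqrt3}:=0$ in the second case. Thus $W(M)=\lambda|M|^2+(\frac\lambda2+\theta)(\Tr M)^2$, as in \eqref{Griff}, if $d=2$ and $\sigma_1=\sigma_{\sqrt2}=1$. The same holds if $d=3$ and $(\sigma_1,\sigma_{\sqrt2},\sigma_{\sqrt3})$ is $(\frac34,\frac12,\frac9{16})$ or $(\frac12,1,0)$. The value $\frac9{32}$ in \cite{CSS} corresponds to counting each space diagonal twice.

The boundary datum is represented by any family of lattice functions $u_{0,\delta}$ with
\begin{equation}\label{datum}
u_{0,\delta}\to u_0\,,\qquad\E^\xi_\delta u_{0,\delta}\to(\E u_0)^\xi\qquad\text{in }L^2_{\rm loc}(\R^d)\text{ for all }\xi\in S\,.
\end{equation}
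By \eqref{ftc}, one can always take $u_{0,\delta}=\pi_\delta u_0$. If $u_0$ is Lipschitz, one can also take its nodal values, by Rademacher's theorem. A node is \emph{clamped} if it is a vertex of a cell meeting $\dod$. A pair of lattice functions $(u,v)$ is \emph{admissible} if it equals $(u_{0,\delta},1)$ at the clamped nodes. On pairs of measurable functions on $\Omega$, we let $E\Dir_\e$ be $E_\e$ on restrictions of admissible pairs and $+\infty$ otherwise.

\begin{thm}\label{thm:main}
Assume that $\delta/\e\to0$ as $\e\to0$. Then:
\begin{itemize}
\item[(i)] $E\Dir_\e$ $\Gamma$-converges, with respect to convergence in measure, to the functional equal to $\mathcal G\Dir(u)$ if $u\in GSBD^2(\Omega)$ and $v=1$ a.e., and to $+\infty$ otherwise;
\item[(ii)] if $\sup_\e E\Dir_\e(u_\e,v_\e)<\infty$, then $v_\e\to1$ in measure, and there is $u\in GSBD^2_\infty(\Omega)$ such that, along a subsequence, $\mathsf d_\Omega(u_\e,u)\to0$ and
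\[
\mathcal G\Dir(u)\le\liminf_{\e\to0}E\Dir_\e(u_\e,v_\e)\,.
\]
\end{itemize}
\end{thm}

\begin{oss}\label{rem:bc}
In \cite{CSS} the values $(u_0(\alpha),1)$ are prescribed at the nodes for which $Q_\alpha$ meets $\dod$. This cannot be read literally. An $H^1$ function has no nodal values, which is the reason for \eqref{datum}. Moreover, these nodes may all lie outside $\Omega$. If $\Omega=(0,1)^d$, $\dod=\{0\}\times(0,1)^{d-1}$ and $u_0=0$, the pair $(e_1\chi_{\{x_1\ge\delta\}},1)$ satisfies that constraint and has zero energy, while $\mathcal G\Dir(e_1)=1$.

In fact, compactness and the lower bound are proved in \cite{CSS} for the energy on a larger open set $\wt\Omega$ with $\wt\Omega\cap\partial\Omega=\dod$, the datum being imposed on $\wt\Omega\sm\Omega$. The upper bound is proved there on $\Omega$. Clamping all the vertices of the boundary cells gives one functional for which both bounds hold. Remark~\ref{rem:enlarged} shows that our proof also gives them in the form used in \cite{CSS}.
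\end{oss}

\section{Compactness}\label{sec:comp}

In this section and the next, $(u_\e,v_\e)$ is a sequence of admissible pairs with bounded energy and $\delta/\e\to0$. We only use that $\Omega$ is bounded and Lipschitz and that $\dod$ is relatively open, possibly empty.

The bound on $G_\e$ gives $v_\e\to1$ in measure in $\Omega$. Truncating $v_\e$ increases no term of the energy, so we assume that $0\le v_\e\le1$. We also reset $(u_\e,v_\e)$ to $(u_{0,\delta},1)$ at the nodes outside $\Omega$. This leaves the energy unchanged, and affects a subset of $\Omega$ of measure $O(\delta)$. Now $(u_\e,v_\e)=(u_{0,\delta},1)$ except at the unclamped nodes of $\Omega$, which we call \emph{free}.

Fix an open ball $B\supset\overline\Omega$, and consider only cells meeting $B$. Let $\Sigma:=\partial\Omega\sm\dod$, a compact set. A cell $Q$ is \emph{regular} if $\dist(Q,\Sigma)>\sqrt d\,\delta$. Since $\Omega$ is Lipschitz, there are $O(\delta^{1-d})$ other cells; let $N_\e$ be their union. If $\alpha$ is a free vertex of a regular cell, then $\alpha+[-\delta,\delta]^d$ meets neither $\Sigma$ nor $\dod$, so it lies in $\Omega$. Hence \emph{every bond of a regular cell either has a free endpoint, at which it is counted in the energy, or carries the datum at both ends}. Writing $v_Q$ for the minimum of $v_\e$ over the vertices of $Q$, and using \eqref{datum}, we obtain
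\begin{equation}\label{strainbound}
\sum_{Q\text{ regular}}\delta^d\,v_Q^2\,m_Q(u_\e)^2\le C\,.
\end{equation}

On a cell, $\hat v_\e$ is a convex combination of the $2^d$ nodal values, with weights of mean $2^{-d}$. Likewise, $\partial_i\hat v_\e$ is a convex combination of the difference quotients along the $2^{d-1}$ edges parallel to $e_i$, with weights of mean $2^{1-d}$. Each node lies in $2^d$ cells and each edge in $2^{d-1}$ cells. So Jensen's inequality gives
\begin{equation}\label{MM}
\int_{B\sm N_\e}(1-\hat v_\e)|\nabla\hat v_\e|\dx\le\frac12\int_{B\sm N_\e}\Big(\frac{(1-\hat v_\e)^2}\e+\e|\nabla\hat v_\e|^2\Big)\dx\le G_\e(v_\e)\,.
\end{equation}

Fix $\kappa\in(0,\frac14)$; constants may now depend on $\kappa$. Call a cell \emph{damaged} if it is not regular or if $v_Q<1-\kappa$, and let $Z_\e$ be the union of the damaged cells. The bound on $G_\e$ gives $|Z_\e|\le C(\delta+\e)$. Since $Z_\e$ is a union of cells,
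\begin{equation}\label{small}
|\{x\colon\dist(x,Z_\e)\le R\delta\}|\to0\qquad\text{for every }R>0\,.
\end{equation}

\begin{prop}\label{prop:comp}
There are sets $V_\e\subset B\cap Z_\e$ such that
\begin{gather}
\Per(V_\e;B)+\int_{B\sm V_\e}|\E\hat u_\e|^2\dx\le C\,,\label{Vbound}\\
\Per(V_\e;U)\le\frac2{1-4\kappa}\,G_\e(v_\e)+o(1)\qquad\text{for every open }U\subset\subset B\sm\Sigma\,.\label{Vsharp}
\end{gather}
Set $z_\e:=\hat u_\e\chi_{B\sm V_\e}$. Along a subsequence, $u_\e$, $\hat u_\e$ and $z_\e$ converge with respect to $\mathsf d_B$ to the same $u'\in GSBD^2_\infty(B)$. Moreover, $u'=u_0$ in $B\sm\Omega$ and $\E z_\e\rightharpoonup\E u'$ in $L^2(B\sm A^\infty_{u'})$.
\end{prop}

\begin{proof}
\textbf{Step 1: the set $V_\e$.} We have $\int_{2\kappa}^{1-2\kappa}(1-s)\dd s=\frac12(1-4\kappa)$. By \eqref{MM} and the coarea formula, there is $s_\e\in(2\kappa,1-2\kappa)$ with
\[
\Per(\{\hat v_\e<s_\e\};B\sm N_\e)\le\frac2{1-4\kappa}\,G_\e(v_\e)\,.
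\]
Let $O_\e$ be the union of the regular cells on which the oscillation of $\hat v_\e$ exceeds $\kappa$. Each of them has an edge along which $v_\e$ varies by more than $\kappa/d$, and this edge contributes at least $\e\delta^{d-2}\kappa^2/(2d^2)$ to $G_\e$. So there are at most $C\delta^{2-d}/\e$ such cells, and
\[
\hd(\partial O_\e)\le C\delta/\e\to0\,.
\]
Define
\[
V_\e:=B\cap\big(\{\hat v_\e<s_\e\}\cup O_\e\cup N_\e\big)\subset Z_\e\,.
\]
Since $\hd(\partial N_\e)\le C$, and $N_\e\cap U=\emptyset$ for small $\e$, both perimeter bounds follow. A cell meeting $B\sm V_\e$ is regular and satisfies $v_Q\ge s_\e-\kappa\ge\kappa$. Thus \eqref{korn} with $L=1$ and \eqref{strainbound} complete the proof of \eqref{Vbound}.

\smallskip
\textbf{Step 2: the limit.} The function $z_\e$ is in $SBV(B;\R^d)$, jumps only on $\partial^*V_\e$, and satisfies $\E z_\e=\chi_{B\sm V_\e}\E\hat u_\e$. By \eqref{Vbound}, Theorem~\ref{thm:comp} applies and gives $u'$. Since $|V_\e|\to0$, also $\mathsf d_B(\hat u_\e,u')\to0$.

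To compare $u_\e$ with $\hat u_\e$, fix $L$ and tile $\R^d$ with $L$-blocks. By \eqref{small}, the blocks which are contained in $B$ and contain no damaged cell cover $B$ up to a set of vanishing measure. For these blocks, $m_P\le\sum_{Q\subset P}m_Q$ and all $v_Q\ge\frac12$. So \eqref{strainbound} and the Cauchy--Schwarz inequality give $\sum_P|P|\,m_P(u_\e)\le C(L)$. Summing \eqref{compare}, we find
\[
\limsup_{\e\to0}\mathsf d_B(u_\e,\hat u_\e)\le2\pi d\,|B|/L\,.
\]
As $L$ is arbitrary, $\mathsf d_B(u_\e,u')\to0$. Finally, $u'=u_0$ in $B\sm\Omega$ by \eqref{datum}.
\end{proof}

\section{The lower limit for the Griffith energy}\label{sec:lower}

\begin{prop}\label{prop:lower}
Assume in addition that $\mathsf d_\Omega(u_\e,u)\to0$ for some measurable $u\colon\Omega\to\R^d\cup\{\infty\}$. Then $u\in GSBD^2_\infty(\Omega)$ and
\begin{gather}
\liminf_{\e\to0}G_\e(v_\e)\ge\hd(J\Dir_u)\,,\label{surf}\\
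\liminf_{\e\to0}\,(\lambda F_\e+\theta F^{\rm div}_\e)(u_\e,v_\e)\ge\int_\Omega W(\E u)\dx\,.\label{bulk}
\end{gather}
\end{prop}

\begin{proof}
For each inequality, we pass to a subsequence attaining the liminf, fix $\kappa$, and apply Proposition~\ref{prop:comp}. The limit $u'$ is necessarily the extension of $u$ by $u_0$. In particular $u\in GSBD^2_\infty(\Omega)$.

\smallskip
\textbf{Step 1: the surface term.} Apply Lemma~\ref{le:twice} to $\hat u_\e$ and $V_\e\cap U$, where $U\subset\subset B\sm\Sigma$ is open. By \eqref{Vsharp}, for every $t\in\R^d$,
\[
(1-4\kappa)\,\hd(J_{\wt u'_t}\cap U)\le\liminf_{\e\to0}G_\e(v_\e)\,.
\]
The function $\wt u'_t$ equals $\wt u_t$ in $\Omega$ and $u_0$ outside. So its jump set in $B\sm\Sigma$ is $J\Dir_{\wt u_t}$, up to an $\hd$-null set. Letting $U\uparrow B\sm\Sigma$ and $\kappa\to0$, and using \eqref{generic}, we obtain \eqref{surf}.

\smallskip
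\textbf{Step 2: the bulk term.} Define the $\R^S$-valued lattice function $g_\e$ by $g^\xi_\e(\alpha):=\E^\xi_\delta u_\e(\alpha)$ if $\alpha+[-\delta,\delta]^d\subset\Omega$ and $v_\e(\alpha)\ge1-\kappa$, and by $g_\e(\alpha):=0$ otherwise. Then
\begin{equation}\label{qbound}
(\lambda F_\e+\theta F^{\rm div}_\e)(u_\e,v_\e)\ge(1-\kappa)^2\int_{\R^d}q(g_\e)\dx\,.
\end{equation}
Extend $\E z_\e$ by zero outside $B$. Along a subsequence, $g_\e\rightharpoonup g$ and $\E z_\e\rightharpoonup M$ in $L^2(\R^d)$, with $M=\E u$ in $\Omega\sm A^\infty_u$.

Averaging commutes with finite differences. Hence, by \eqref{ftc},
\[
\widehat{g^\xi_\e}(x)=\E^\xi_\delta\hat u_\e(x)=T^\xi_\delta\big[(\E z_\e)^\xi\big](x)
\]
for a.e.\ $x\in\Omega$ with $\dist(x,Z_\e\cup\partial\Omega)>2\sqrt d\,\delta$. The first and last expressions converge weakly in $L^2(\R^d)$ to $g^\xi$ and $M^\xi$. By \eqref{small}, they agree in $\Omega$ outside a set of vanishing measure, so $g^\xi=M^\xi$ in $\Omega$. Since $q$ is convex and nonnegative,
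\[
\liminf_{\e\to0}\int_{\R^d}q(g_\e)\dx\ge\int_{\Omega\sm A^\infty_u}q(g)\dx=\int_\Omega W(\E u)\dx\,.
\]
Combining this with \eqref{qbound} and letting $\kappa\to0$ proves \eqref{bulk}.
\end{proof}

\section{The upper limit for the Griffith energy}\label{sec:upper}

Let $E''$ be the $\Gamma$-limsup of $E\Dir_\e$. It is lower semicontinuous with respect to convergence in measure.

\begin{prop}\label{prop:upper}
If $\delta/\e\to0$, then $E''(u,1)\le\mathcal G\Dir(u)$ for every $u\in GSBD^2(\Omega)$.
\end{prop}

\begin{proof}
\textbf{Step 1: reduction.} We claim that it suffices to prove
\begin{equation}\label{goal}
E''(u,1)\le\int_\Omega W(\E u)\dx+\hd(K)
\end{equation}
when $u=u_0+w$ in $\Omega$, where:
\begin{itemize}
\item $K$ is a finite union of compact subsets of $C^1$ hypersurfaces;
\item $w\in H^1(\Omega'\sm K;\R^d)$ for an open set $\Omega'\supset\overline\Omega$;
\item $w$ vanishes in a neighbourhood of $\overline{\dod}$, and $K\cap\overline{\dod}=\emptyset$.
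\end{itemize}
By lower semicontinuity, we need only approximate each pair $(w,J):=(u_n-u_0,J_n)$ from Theorem~\ref{thm:dens} by such pairs $(w,K)$, with $w$ and $\nabla w$ converging in $L^2(\Omega)$ and $\limsup\hd(K)\le\hd(J)$.

Let $U\supset\dod$ be open with $w=0$ in $U\cap\Omega$. The compact set $\overline{\dod}\sm U$ lies in $N$, so it can be covered by finitely many open balls $B_i$ with $\sum_i\hd(\partial B_i)$ arbitrarily small. Set $w=0$ in these balls, add them to $U$, and replace $J$ by $\Omega\cap(J\cup\bigcup_i\partial B_i)\sm U$. The resulting errors are arbitrarily small, so we may assume that $U\supset\overline{\dod}$ and $U\cap J=\emptyset$.

Next, glue the inward directions of the Lipschitz charts of $\partial\Omega$ with a partition of unity. This gives $X\in C^\infty_c(\R^d;\R^d)$ such that $\Phi_s:={\rm id}+sX$ is a diffeomorphism mapping $\overline\Omega$ into $\Omega$ for small $s>0$. Choose an open set $\Omega'$ with $\Omega\subset\subset\Omega'\subset\subset\Phi_s^{-1}(\Omega)$. For small $s$, the function $w\circ\Phi_s$ and the set $K:=\Phi_s^{-1}(J)\cap\overline{\Omega'}$ have the three properties above. Moreover, $\hd(K)\le(1+Cs)\hd(J)$, while $w\circ\Phi_s\to w$ and $\nabla(w\circ\Phi_s)\to\nabla w$ in $L^2(\Omega)$ as $s\to0$. This proves the claim.

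\smallskip
\textbf{Step 2: the phase field.} Let $\rho:=\dist(\cdot,K)$ and $r_\e:=2\sqrt d\,\delta$, and define
\[
p_\e:=e^{-(\rho-r_\e)^+/\e}\,,\qquad\phi_\e:=\min\{1,(1+\e)(1-p_\e)\}\,,\qquad v_\e:=\pi_\delta\phi_\e\,.
\]
Then $\phi_\e=0$ where $\rho\le r_\e$, and $\phi_\e=1$ where $\rho\ge r_\e+\e\log(1+1/\e)$. Also $0\le1-\phi_\e\le p_\e$ and $\e|\nabla\phi_\e|\le(1+\e)p_\e$. The difference quotient of $v_\e$ in direction $e_i$ is $\pi_\delta T^{e_i}_\delta[\partial_i\phi_\e]$. Since the averages are contractions of $L^2$,
\begin{align*}
G_\e(v_\e)&\le\frac12\int_{\R^d}\Big(\frac{(1-\phi_\e)^2}\e+\e|\nabla\phi_\e|^2\Big)\dx\le\frac{(1+\e)^2}\e\int_{\R^d}p_\e^2\dx\\
&=(1+\e)^2\int_0^\infty2e^{-2s}\,\frac{|\{\rho<r_\e+\e s\}|}\e\dd s\,.
\end{align*}
The set $K$ is a Lipschitz image of a compact subset of $\R^{d-1}$. Its Minkowski content therefore equals its Hausdorff measure \cite[3.2.39]{Fed}, that is, $|\{\rho<r\}|/(2r)\to\hd(K)$ as $r\to0$. In particular, $|\{\rho<r\}|\le C(r+r^d)$ for all $r>0$. As $r_\e/\e\to0$, dominated convergence gives
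\[
\limsup_{\e\to0}G_\e(v_\e)\le\hd(K)\int_0^\infty4se^{-2s}\dd s=\hd(K)\,.
\]

\smallskip
\textbf{Step 3: the displacement.} Extend $w$ and $\E w$ by zero outside $\Omega'$, and set
\[
u_\e:=u_{0,\delta}+\pi_\delta w\,,\qquad h^\xi_\e:=\E^\xi_\delta u_{0,\delta}+\pi_\delta T^\xi_\delta\big[(\E w)^\xi\big]\,.
\]
Then $(u_\e,v_\e)\to(u,1)$ in $L^2(\Omega)$, and $h^\xi_\e\to(\E u_0+\E w)^\xi$ in $L^2_{\rm loc}(\R^d)$. For small $\e$ we have $(u_\e,v_\e)=(u_{0,\delta},1)$ in a fixed neighbourhood of $\overline{\dod}$, so the pair is admissible.

Let $\e$ be small and let $\alpha\in\Omega_\delta$ satisfy $v_\e(\alpha)\ne0$. Then $\rho>r_\e$ somewhere in $Q_\alpha$, so $Q_\alpha+[0,\delta\xi]\subset\Omega'\sm K$ for all $\xi\in S$. By \eqref{ftc}, $\E^\xi_\delta u_\e(\alpha)=h^\xi_\e(\alpha)$. Since $0\le v_\e\le1$ and $|\partial\Omega|=0$,
\[
(\lambda F_\e+\theta F^{\rm div}_\e)(u_\e,v_\e)\le\sum_{\alpha\in\Omega_\delta}\int_{Q_\alpha}q(h_\e)\dx\longrightarrow\int_\Omega W(\E u)\dx\,.
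\]
Together with Step~2, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from Propositions~\ref{prop:comp} and~\ref{prop:lower}. If $(u_\e,v_\e)\to(u,v)$ in measure with bounded energy, then $v=1$ and $\mathsf d_\Omega(u_\e,u)\to0$. Since $u$ is finite, Proposition~\ref{prop:lower} shows that $u\in GSBD^2(\Omega)$ and gives the liminf inequality in (i). The limsup inequality is Proposition~\ref{prop:upper}.
\end{proof}

\begin{oss}\label{rem:enlarged}
The pairs built above equal $(u_{0,\delta},1)$ in a fixed neighbourhood of $\overline{\dod}$. So the upper bound also holds under the constraint of \cite{CSS}.

For the lower bound, let $\wt\Omega$ be as in Remark~\ref{rem:bc}. Let $(u_\e,v_\e)$ have bounded energy on $\wt\Omega$, with $u_\e=u_{0,\delta}$ on $\wt\Omega\sm\Omega$. Apply Proposition~\ref{prop:comp} in $\Omega$ with empty Dirichlet part. A subsequence converges in $\Omega$ to some $u\in GSBD^2_\infty(\Omega)$, and hence in $\wt\Omega$ to its extension $u'$ by $u_0$. Now apply Proposition~\ref{prop:lower}, again with empty Dirichlet part, in smooth open sets exhausting $\wt\Omega$. The liminf of the energies on $\wt\Omega$ is then at least
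\[
\int_{\wt\Omega}W(\E u')\dx+\hd(J_{u'}\cap\wt\Omega)=\mathcal G\Dir(u)+\int_{\wt\Omega\sm\Omega}W(\E u_0)\dx\,.
\]
This is the lower bound of \cite{CSS} in the enlarged configuration.
\end{oss}

\end{document}
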